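\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exas}[thm]{Examples}
\newtheorem{prob}[thm]{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\p}{\partial}
\newcommand{\lto}{\longrightarrow}

\begin{document}

\title[Hypersurface complements and rational homotopy]
{Hypersurface complements and rational homotopy of Stein manifolds}
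\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Stein manifold of finite homotopy type, and let $K$ be
a connected CW complex whose higher homotopy groups are $\Q$-vector
spaces. We show that a map $X\to K$ becomes null-homotopic on the
complement of a complex hypersurface if and only if it is trivial on
the fundamental group. One hypersurface serves all such maps at
once. The hypersurface is first built in the smooth category, and is
then made holomorphic by means of an affine modification of a
Euclidean space. As an application, every simply connected rational
space which is a countable finite dimensional complex is homotopy
equivalent to a Stein Oka manifold.
\end{abstract}

\subjclass[2020]{32Q28, 32Q56; secondary 55P62, 57R42}
\maketitle

\section*{Introduction}

Throughout the paper, a \emph{hypersurface} in a connected Stein
manifold $X$ means the zero set of a holomorphic function which is
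not identically zero. We call a continuous map $f\colon X\to K$ into
a connected CW complex \emph{generically trivial} if it is
null-homotopic on the complement of some hypersurface. A simply
connected CW complex is \emph{rational} if its homotopy groups are
$\Q$-vector spaces. We are concerned with the coniveau problem for
homotopy classes, that is, with deciding which maps are generically
trivial.

The simplest example is $K=BU(r)$. By Grauert's theorem a map
$X\to BU(r)$ classifies a holomorphic vector bundle, and $r$ general
sections trivialize this bundle off a hypersurface. If $K$ is an
Eilenberg--MacLane space, the question is whether a cohomology class
has positive coniveau; for this case we refer to Benoist \cite{Be}.

The general case does not follow from the cohomological one by
climbing the Postnikov tower of $K$. Once a hypersurface $H$ has
been removed, the next obstruction is a class on $X\setminus H$ that
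need not extend to $X$. A hypersurface of $X\setminus H$ supporting
this class has in general an essential singularity along $H$.
Moreover, some classes on $X\setminus H$ survive the removal of
every further hypersurface of $X$. This happens for
$d\log z\wedge d\log w$ on $\C^2\setminus\{zw=0\}$. We know of no
earlier treatment of the problem for general targets. Our main
result solves it in rational homotopy theory.

\begin{thm}\label{main}
Let $X$ be a connected Stein manifold homotopy equivalent to a
finite complex. There is a hypersurface $H\subset X$ with the
following property. If $K$ is a connected CW complex with rational
universal cover, then for every map $f\colon X\to K$ the conditions
below are equivalent.
\begin{enumerate}[(i)]
\item The homomorphism $f_*\colon\pi_1(X)\to\pi_1(K)$ is trivial.
\item The map $f$ is generically trivial.
\item The restriction of $f$ to $X\setminus H$ is null-homotopic.
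\end{enumerate}
\end{thm}

The theorem fails for $K=K(\Z/2,2)$, so that rationality cannot
simply be dropped. Even for $X=(\C^*)^2$ the hypersurface has to be
transcendental, see Examples \ref{sharp}.

The proof produces many Oka manifolds. A complex manifold $Y$ is
\emph{Oka} if every holomorphic map to $Y$ from a neighborhood of a
compact convex set $Q\subset\C^l$ is a uniform limit on $Q$ of
entire maps. In this case any continuous map from a Stein manifold
to $Y$ is homotopic to a holomorphic one with the same value at a
given point \cite[Theorem 5.4.4]{Fo}. Gromov asked which homotopy
types such manifolds can have \cite[0.7.B$''$]{Gro}. Guo, Kusakabe
and Wang \cite{GKW} realized all countable finite dimensional
complexes by Oka manifolds, and they pose the corresponding problem
for manifolds that are both Oka and Stein. Known examples of the
latter include the homogeneous Stein manifolds and the smooth
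hypersurfaces $uv=p(x)$ of \cite{KK}. We obtain the following.

\begin{thm}\label{real}
A simply connected rational space is homotopy equivalent to a Stein
Oka manifold if and only if it is homotopy equivalent to a countable
finite dimensional CW complex.
\end{thm}

This is only the rational, simply connected case of the Stein
realization problem, and we make no claim about the integral case.
It implies that every simply connected Stein manifold, of finite
type or not, embeds into a Stein Oka manifold by a rational homotopy
equivalence (Corollary \ref{emb}). Acyclic embeddings of open
Riemann surfaces were studied by Ritter \cite{Ri}.

The paper is organized as follows.

Section \ref{smooth} is topological. There we prove an analogue of
Theorem \ref{main} for closed smooth manifolds, with hypersurfaces
replaced by framed self-transverse immersions of codimension two
(cf.\ \cite{KS}). The obstruction classes turn out to vanish near
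every graph. We represent such classes by a labelled variant of
Quillen's geometric cobordism \cite{Qu}. Unwanted terms are removed
by the familiar device of separating the eigenvalues of a doubling
operator.

In Section \ref{holo} we complexify these immersions and insert them
into an affine modification, in the sense of \cite{KZ}, of a
Euclidean space. This modification is Oka by a theorem of An, Du,
Guo, Wang and Xie \cite{ADGWX}, and Theorem \ref{main} follows.

In Section \ref{appl} we deduce Theorem \ref{real} by a holomorphic
form of Mazur's method of infinite repetition \cite{Ma}.

\section{Divisors in smooth manifolds}\label{smooth}

In this section $M$ is a closed smooth manifold of dimension $n$.

\subsection{Framed divisors}

\begin{defi}\label{div}
A \emph{framed divisor} in $M$ is a self-transverse immersion
$\iota\colon Z\to M$ of a closed manifold of dimension $n-2$,
together with a trivialization of its normal bundle. We usually
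denote it by its image $D=\iota(Z)$.
\end{defi}

The framing extends $\iota$ to a local diffeomorphism
$Z\times\Delta\to M$, where $\Delta\subset\C$ is a disc. So each
local branch of $D$ comes with a defining function with values in
$\C$. Near a point lying on exactly $b$ branches these functions
$z_1,\ldots,z_b$ are part of a chart with values in
$\C^b\times\R^{n-2b}$, in which $D=\{z_1\cdots z_b=0\}$. The
complement $M\setminus D$ has finite homotopy type.

\begin{thm}\label{top}
For every map $f$ from $M$ to a simply connected rational space $K$
there is a framed divisor $D$ such that $f$ is null-homotopic on
$M\setminus D$.
\end{thm}

The theorem rests on the following cohomological statement.

\begin{prop}\label{key}
Let $D$ be a framed divisor and let $\omega\in H^q(M\setminus D;\Q)$,
where $q\ge2$. Suppose that $\omega$ vanishes on $V\setminus D$ for
every open set $V\subset M$ homotopy equivalent to a graph. Then
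$\omega$ vanishes on $M\setminus D'$ for some framed divisor
$D'\supset D$.
\end{prop}

We first derive the theorem from the proposition.

\begin{proof}[Proof of Theorem \ref{top}]
Let $P_q$ be the $q$th Postnikov stage of $K$, let
$f_q\colon M\to P_q$ be the map induced by $f$, and put
$\pi=\pi_q(K)$. There is a fibration sequence
\[
\Omega P_q\lto\Omega P_{q-1}\stackrel{\p}{\lto}K(\pi,q)\lto P_q
\lto P_{q-1}.
\]
The rational loop space $\Omega P_q$ is a product of
Eilenberg--MacLane spaces. Hence the first arrow has a homotopy
section, and so $\p$ is null-homotopic. It follows that a map from a
CW complex to $K(\pi,q)$ which becomes null-homotopic in $P_q$ is
itself null-homotopic.

The space $P_1$ is a point. Suppose that $q\ge2$ and that $f_{q-1}$
is null-homotopic on $M\setminus D$. Then $f_q$, restricted to this
set, is homotopic to a map into the fiber. This map is a class
\[
\omega\in H^q(M\setminus D;\pi)=H^q(M\setminus D;\Q)\otimes\pi .
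\]
If an open set $V$ is homotopy equivalent to a graph then $f|V$ is
null-homotopic. By the preceding paragraph $\omega$ vanishes on
$V\setminus D$. Apply Proposition \ref{key} successively to the
finitely many nonzero components of $\omega$ in a basis of $\pi$. We
get a framed divisor off which $f_q$ is null-homotopic. For $q=n$
this proves the theorem, since $\dim M=n$.
\end{proof}

\subsection{Labelled cobordism}

For the rest of the section we fix $\iota\colon Z\to M$, its image
$D$, and an integer $m\ge0$.

\begin{nota}\label{notation}
1. Let $Z_b$ be the set of ordered $b$-tuples of distinct points of
$Z$ with a common image, and let $Z_0=M$. This is a closed manifold,
and the natural map $\iota_b\colon Z_b\to M$ is an immersion with
trivialized normal bundle $\C^b$. A smooth map $g\colon N\to M$ is
\emph{admissible} if $g$ and $g|\p N$ are transverse to all the
$\iota_b$. It is \emph{stably framed} if a stable trivialization of
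$g^*TM-TN$ is given. Its codimension is $n-\dim N$.

2. Let $j\colon M\setminus D\to M$ be the inclusion, and put
\[
\cR=Rj_*\Q,\qquad \cA=\tau_{\le m-1}\cR,\qquad
\cB=\tau_{\le m}\cR,\qquad \cH=R^mj_*\Q .
\]
There is a distinguished triangle
\begin{equation}\label{tri}
\cA\lto\cB\lto\cH[-m]\stackrel{\delta}{\lto}\cA[1].
\end{equation}
At a point lying on exactly $b$ branches, the stalk cohomology of
$\cR$ is the cohomology of the torus $T^b$. It is the exterior
algebra on the classes $\theta_i=d\arg z_i/2\pi$.

3. If $g$ is admissible then $g^*\cR$ is the analogous complex for
the pair $(N,g^{-1}D)$, as one checks on stalks. Hence
\[
H^m(N,g^*\cB)=H^m(N\setminus g^{-1}D;\Q).
\]
We call the elements of this group \emph{labels}. By \eqref{tri},
$H^m(N,g^*\cA)$ is the subgroup of \emph{locally trivial} labels,
i.e., of those which vanish near every point of $N$.

4. Let $g$ be a proper stably framed map of codimension $k$ to an
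open set $V\subset M$, and let $\cF$ be a bounded complex of sheaves
of $\Q$-vector spaces. The projection formula and the trace
$Rg_*\Q\to\Q[k]$ define the Gysin map
$g_*\colon H^i(N,g^*\cF)\to H^{i+k}(V,\cF)$, which is natural in
$\cF$.
\end{nota}

For $k\in\Z$ let $\Omega^k(V)$ be the cobordism group of triples
$(N,g,\xi)$, where $g\colon N\to V$ is proper, admissible and stably
framed of codimension $k$, and $\xi$ is a locally trivial label. It
carries an endomorphism $\psi[N,g,\xi]=[N,g,2\xi]$. The homomorphism
\[
\gamma\colon\Omega^k(V)\lto H^{m+k}(V,\cA),\qquad
[N,g,\xi]\longmapsto g_*\xi ,
\]
satisfies $\gamma\psi=2\gamma$.

\begin{lem}\label{cob}
For $m\ge1$ and $k\in\Z$ the following hold.
\begin{enumerate}[(a)]
\item The map $\gamma\colon\Omega^k(M)\to H^{m+k}(M,\cA)$ is
surjective.
\item If $\beta\in\Omega^k(M)$ and $\gamma(\beta)=0$, then
$p(\psi)\beta=0$ for some polynomial $p$ with integer coefficients
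such that $p(2)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda$ be the localization of $\Z[\psi]$ at the prime ideal
$(\psi-2)$, and put $h^k=\Omega^k\otimes_{\Z[\psi]}\Lambda$. Then
$\gamma$ extends to $h^k$. It is enough to show that
$\gamma\colon h^k(M)\to H^{m+k}(M,\cA)$ is bijective. Injectivity is
(b). Surjectivity gives (a), because labels can be multiplied by
rational numbers.

The groups $\Omega^*$ have Mayer--Vietoris sequences for pairs of
open sets, compatible with $\gamma$. These are obtained by cutting
along a level set of a separating function and by gluing, as for
framed cobordism without labels. Two additions are needed. The level
is chosen regular on each manifold $N\times_MZ_b$, so that the cut
is admissible and has a collar compatible with $g^{-1}D$. Labels on
two pieces which agree on the cut extend to the union, by the
Mayer--Vietoris sequence for $g^*\cA$. Localization being exact,
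$h^*$ has Mayer--Vietoris sequences too.

Call a \emph{box} a product of convex subsets of the factors $\C$
and $\R$ in one of the charts described after Definition \ref{div}.
Let $V$ be an open box meeting exactly $b$ branches. Then $V$ meets
their intersection, and $V\setminus D\simeq T^b$. Let $G$ be the
component of the constant maps in $\operatorname{Map}(T^b,K(\Q,m))$.
For a closed manifold $N_0$, the locally trivial labels on
$N_0\times V$ are the homotopy classes of maps $N_0\to G$. This
gives a homomorphism
\begin{equation}\label{loc}
\Omega^{\rm fr}_{-k}(G)\lto\Omega^k(V).
\end{equation}
Given $(N,g,\xi)$ over $V$, admissibility and Sard's theorem provide
a regular value $o$ of $g$ lying on all $b$ branches. Near $o$ the
map $g$ is a trivial bundle. The homotheties of $V$ toward $o$
preserve $D$, and pulling back along them gives a cobordism from
$(N,g,\xi)$ to a product. Thus \eqref{loc} is surjective. Applying
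the same argument to a cobordism between two products shows that it
is injective.

By Serre's theorem $\Omega^{\rm fr}_*(G)\otimes\Q=H_*(G;\Q)$. This
is the free graded commutative algebra on the groups
\[
\pi_i(G)=H^{m-i}(T^b;\Q)=H^{m-i}(V,\cA),\qquad i\ge1 ,
\]
and $\psi$ acts by $2^r$ on the words of length $r$. Only the words
of length one survive in $h^*(V)$. The map $\gamma$ is the slant
product with the tautological class in $H^m(G\times T^b;\Q)$, so on
these words it is the identity up to sign. Hence $\gamma$ is
bijective on $h^*(V)$.

For a compact set $A\subset M$ let $h^*(A)$ be the direct limit over
the open neighborhoods of $A$. We have seen that $\gamma$ is
bijective for compact boxes. The boxes of one chart are closed under
intersection, so by Mayer--Vietoris it is bijective for their finite
unions. Every compact subset of the chart is a decreasing
intersection of such unions, so $\gamma$ is bijective for it as
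well. Finally, $M$ is a finite union of compact subsets of charts,
and we apply Mayer--Vietoris once more.
\end{proof}

Next we pass from $\cA$ to $\cB$. Here labels which are not locally
trivial must be allowed.

\begin{lem}\label{rep}
Every class $\omega'\in H^{m+2}(M,\cB)$ has the form $g_*\xi$, where
$g\colon N\to M$ is an admissible stably framed map of codimension
two, $N$ is closed, and $\xi$ is a label.
\end{lem}

\begin{proof}
Let $y\in H^2(M,\cH)$ be the image of $\omega'$. Sending an ordered
$m$-tuple of branches to $\theta_1\cdots\theta_m$ defines a map of
sheaves $\iota_{m*}\Q\to\cH$. It is an isomorphism on the
alternating part, hence a split surjection. So $y$ is the image of a
class $y'\in H^2(Z_m;\Q)$. Rational stable cohomotopy is rational
cohomology. Therefore $g_{0*}1=cy'$ for an integer $c\ne0$ and a
stably framed map $g_0\colon N_0\to Z_m$ of codimension two, with
$N_0$ closed. We take $g_0$ transverse to all intersections of $Z_m$
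with further branches of $D$. If $m=0$ then $\cB=\cH=\Q$ and we are
done. Assume that $m\ge1$.

The defining functions of the $m$ branches extend $\iota_m$ to a
local diffeomorphism $Z_m\times B\to M$. Here $B\subset\C^m$ is a
closed ball, and the $i$th branch is $\{z_i=0\}$. If $B$ is small
then the composition
\[
g\colon P=N_0\times B\lto Z_m\times B\lto M
\]
is admissible. Give $P$ the label $\xi=\theta_1\cdots\theta_m$. Near
a point where $z_i\ne0$ the form $\theta_i$ is exact. Thus the
section $s$ of $g^*\cH$ defined by $\xi$ is supported on
$N_0\times\{0\}$, and we obtain elements
\[
s\in H^0(P,\p P;g^*\cH)\quad\mbox{and}\quad
\beta=[\p P,g,\xi]\in\Omega^3(M).
\]
Pushing $s$ forward first to $Z_m\times B$ and then to $M$ gives
$g_*s=cy$. The class $\delta s\in H^{m+1}(P,\p P;g^*\cA)$ is, up to
sign, the coboundary of $\xi|\p P\in H^m(\p P,g^*\cA)$. Hence
\[
\gamma(\beta)=\pm g_*\delta s=\pm c\,\delta y=0 ,
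\]
since $y$ comes from $\omega'$.

By Lemma \ref{cob}(b), $p(\psi)\beta=0$ for some
$p=\sum a_r\psi^r$ with $p(2)\ne0$. For each $r$ take $|a_r|$ copies
of $P$ with label $2^r\xi$, reversing the framing if $a_r<0$. The
boundary of their union bounds an admissible stably framed manifold
with a locally trivial label. Gluing, we get a closed labelled
manifold. Its Gysin class in $H^{m+2}(M,\cB)$ maps to $p(2)cy$ in
$H^2(M,\cH)$. Divide the label by $p(2)c$. The Gysin class now
differs from $\omega'$ by the image of an element of
$H^{m+2}(M,\cA)$, and this element is represented by Lemma
\ref{cob}(a).
\end{proof}

\subsection{Proof of Proposition \ref{key}}

It remains to turn the map in Lemma \ref{rep} into a divisor.

\begin{lem}\label{imm}
An admissible stably framed map $g\colon N\to M$ of codimension two,
with $N$ closed, is homotopic through admissible maps to an
immersion with trivial normal bundle such that $Z\sqcup N\to M$ is
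self-transverse.
\end{lem}

\begin{proof}
Let $M_b$ be the manifold of points lying on exactly $b$ branches,
and let $g_b\colon N_b=g^{-1}M_b\to M_b$ be the restriction of $g$.
We use descending induction on $b$. Suppose that near
$\bigcup_{c>b}N_c$ the map $g$ is an immersion, with a normal
framing that induces the stable one. Then the same holds for $g_b$
outside a compact subset of $N_b$. Since $\dim M_b=\dim N_b+2$, the
stable framing is induced by an isomorphism
$TN_b\oplus\R^2\cong g_b^*TM_b$ which is the given one outside a
compact set. By the relative form of Hirsch's theorem \cite{Hi}
there is a homotopy $g_{b,s}$, supported in a compact set
$C\subset N_b$, from $g_b$ to a normally framed immersion.

We extend this homotopy to $N$. Over a large compact part of $M_b$
the defining functions $z=(z_1,\ldots,z_b)$ identify a neighborhood
of $M_b$ with a bundle of small balls in $\C^b$, whose structure
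group permutes the coordinates. Their pullbacks do the same for
$N_b$. Locally we can therefore write
\[
g(x,z)=(\Gamma(x,z),z),\qquad \Gamma(x,0)=g_b(x).
\]
Every map of this form is admissible, and it is an immersion
wherever $\Gamma(\cdot,z)$ is. Replace $\Gamma(x,z)$ by
$\Gamma(x,\lambda(x,|z|)z)$, where $\lambda$ vanishes near
$C\times\{0\}$ and equals $1$ outside a compact neighborhood of this
set. Now $\Gamma(x,z)=g_b(x)$ for $x$ near $C$ and $|z|<\epsilon$.
There we replace $\Gamma$ by $g_{b,\mu(|z|)}(x)$, where $\mu=1$ near
$0$ and $\mu=0$ near $\epsilon$. Both changes are admissible
homotopies, and they have no effect near the deeper strata. The new
map is a normally framed immersion near $N_b$, which completes the
induction.

Admissibility is an open condition. A general small perturbation of
the resulting immersion makes $Z\sqcup N\to M$ self-transverse.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
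Put $m=q-2$ and $\cC=\tau_{\ge q-1}\cR$, and regard $\omega$ as an
element of $H^q(M,\cR)$. Triangulate $M$ so that each $M_b$ is a
union of open simplices. The cohomology sheaves of $\cC$ are
constant on every open simplex $\sigma$, and they vanish in degrees
$\le q-2$. Hence $H^q_c(\sigma,\cC)=0$ if $\dim\sigma\ge2$. So the
restriction
\[
H^q(M,\cC)\lto H^q(M^{(1)},\cC)
\]
to the $1$-skeleton is injective. By assumption $\omega$ vanishes on
an open regular neighborhood of $M^{(1)}$. Its image in $H^q(M,\cC)$
is therefore zero, and $\omega$ lifts to $H^{m+2}(M,\cB)$.

By Lemma \ref{rep}, $\omega$ is the Gysin image of a class $\xi$
under the proper map $N\setminus g^{-1}D\to M\setminus D$. Let $g_s$
be the homotopy of Lemma \ref{imm}. All the $g_s$ being admissible,
the pairs $(N,g_s^{-1}D)$ form a trivial family. Thus $\xi$ extends
along the homotopy, and $\omega$ is also a Gysin image under $g_1$.
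It vanishes off the framed divisor $D'=D\cup g_1(N)$.
\end{proof}

\section{Holomorphic hypersurfaces}\label{holo}

\subsection{A factorization through Oka manifolds}

Both theorems of the Introduction are consequences of the next
result.

\begin{thm}\label{fact}
For each $d$ there is an integer $\nu$ with the following property.
Every map from a connected finite complex $L$ of dimension $\le d$
to a simply connected rational CW complex $K$ is homotopic to a
composition
\[
L\stackrel{a}{\l to}W\stackrel{\varphi}{\lto}K ,
\]
where
\begin{enumerate}[(a)]
\item $W$ is a connected Stein Oka manifold of dimension $\nu$ with
stably trivial tangent bundle;
\item there is $t\in\cO(W)$ such that
$W_t=\{t\ne0\}\cong\C^{\nu-1}\times\C^*$;
\item $\varphi|W_t$ is null-homotopic, and $\varphi(W)$ lies in a
finite subcomplex of $K$.
\end{enumerate}
\end{thm}

We begin by complexifying a framed divisor.

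\begin{lem}\label{tube}
Let $M$ be a closed connected smooth manifold of dimension $n$, and
let $f\colon M\to K$ be null-homotopic off a framed divisor $D$.
Then there are a Stein complexification $S\simeq M$, a continuous
retraction $\rho\colon S\to M$, and a nonzero function $t\in\cO(S)$
such that $f\circ\rho$ is null-homotopic on $S_t=\{t\ne0\}$.
\end{lem}

\begin{proof}
Give $M$ and $Z$ real analytic structures and approximate the local
diffeomorphism $e\colon Z\times\Delta\to M$ by a real analytic one.
Self-transverse immersions of closed manifolds are stable, so this
changes $D$ only by an ambient isotopy.

Complexify $e$. The functions $z,\bar z$ on $\Delta$ extend to
independent holomorphic coordinates $z,\zeta$. Take a small compact
neighborhood of $Z$ in the hypersurface $\{z=0\}$. The image of its
boundary does not meet $M$. Hence, near $M$, its image is a closed
analytic hypersurface $E$ of the complexification $M_\C$. Near a
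point of $M$ lying on $b$ branches, self-transversality provides
holomorphic coordinates $(z_i,\zeta_i,u)$, $1\le i\le b$, in which
\[
M=\{\zeta=\bar z,\ \operatorname{Im}u=0\},\qquad
E=\{z_1\cdots z_b=0\}.
\]

In such a chart consider the real vector field which annihilates $z$
and $\operatorname{Re}u$ and is minus the Euler field in the
variables $(\zeta-\bar z,\operatorname{Im}u)$. It is tangent to all
branches of $E$, vanishes on $M$, and its linearization on the
normal bundle of $M$ is $-\mathrm{id}$. A partition of unity gives a
vector field $v$ near $M$ with the same three properties. Along a
trajectory of $v$ starting close to $M$, the distance to $M$ decays
exponentially. The trajectory stays in one chart and converges, and
its limit defines a continuous retraction $\rho$.

The function $v(z_i)$ vanishes on the transverse submanifolds
$\{z_i=0\}$ and $M$. Hence
\[
|v(z_i)|\le\mathrm{const}\cdot|z_i|\cdot
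\operatorname{dist}(\,\cdot\,,M).
\]
So $\log|z_i|$ has finite variation on every trajectory starting
outside $E$. Consequently $\rho$ sends the complement of $E$ into
$M\setminus D$.

By \cite{Gra}, $M$ has arbitrarily small Stein tubular neighborhoods
$S$. Take for $t$ any nonzero holomorphic function on $S$ vanishing
on $E\cap S$.
\end{proof}

We use two known results. The first is due to Forster and Ramspott
\cite{FR}, see also \cite[\S8.5]{Fo}: \emph{if a closed complex
submanifold of $\C^\nu$ of dimension $n<\nu/2$ has trivial normal
bundle, then its ideal is generated by $\nu-n$ functions.} The
second is the removability theorem in \cite[\S1]{ADGWX}: \emph{a
connected complex manifold is Oka if the complement of some proper
closed analytic subset is Oka.}

\begin{proof}[Proof of Theorem \ref{fact}]
Put $n=2d+1$ and $\nu=2n+2$. Up to homotopy, $L$ is a polyhedron in
$\R^n$. The double $M$ of a regular neighborhood is a closed
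connected stably parallelizable manifold which retracts onto $L$. So
the given map extends to a map $f\colon M\to K$. Theorem \ref{top}
and Lemma \ref{tube} provide $S$, $\rho$, $t$ and a homotopy
\[
h_s\colon S_t\lto K,\qquad h_0=f\circ\rho,\quad h_1\equiv * .
\]
As $M\setminus D$ has finite homotopy type, we may assume that this
homotopy takes its values in a finite subcomplex of $K$.

Embed $S$ as a closed submanifold of $\C^\nu$ with $t$ as the last
coordinate. The normal bundle is stably trivial of rank $n+2$. So it
is topologically, and hence holomorphically, trivial. Let
$G=(G_1,\ldots,G_{n+2})$ generate the ideal of $S$, and consider the
affine modification
\[
W=\{(x,w)\in\C^\nu\times\C^{n+2}:\ G(x)=t(x)^2w\}.
\]
The differential of the equations is $dG-2tw\,dt-t^2dw$. It is
surjective where $t\ne0$. Where $t=0$ we have $x\in S$, and it
equals $dG$, which is surjective as well. Thus $W$ is a Stein
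manifold of pure dimension $\nu$ with stably trivial tangent bundle.
It contains $S$ as the subset $\{w=0\}$. The projection to $x$
identifies $W_t$ with $\C^{\nu-1}\times\C^*$. The complement of
$W_t$ is $(S\cap\{t=0\})\times\C^{n+2}$, which has dimension less
than $\nu$. Hence $W$ is connected, and it is Oka by the
removability theorem. This proves (a) and (b).

Let $r\colon U\to S$ be a smooth retraction of a neighborhood of $S$
in $\C^\nu$, and put
\[
O=\{(x,w)\in W:\ x\in U,\ \mbox{and}\ t(x)=0\ \mbox{or}\
t(r(x))\ne0\}.
\]
This set contains the closed set $A=S\cup(W\setminus W_t)$. We claim
that it is open in $W$. This is clear at the points of $W_t$. Near a
point where $t=0$ the coordinate $w$ is bounded, so that
\[
|r(x)-x|\le\mathrm{const}\cdot|G(x)|
\le\mathrm{const}\cdot|t(x)|^2 .
\]
Hence $t(r(x))\ne0$ whenever $t(x)$ is small and nonzero. The claim
follows.

Choose a continuous function $\chi\colon W\to[0,1]$ which equals $0$
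near $A$ and $1$ near $W\setminus O$. Define
\[
\varphi(x,w)=
\begin{cases}
f\circ\rho(x)&\mbox{on } W\setminus W_t,\\
h_{\chi(x,w)}(r(x))&\mbox{on } O\cap W_t,\\
\ *&\mbox{on } W\setminus O.
\end{cases}
\]
Near $A$ this map equals $f\circ\rho\circ r$, and near
$W\setminus O$ it is constant. So it is continuous. Replacing $\chi$
by $\max(\chi,s)$, $0\le s\le1$, gives a null-homotopy on $W_t$.
This proves (c). Finally $\varphi|M=f$, and we let $a$ be the
inclusion $L\subset M\subset S\subset W$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The implication (iii)$\Rightarrow$(ii) is trivial for any $H$. The
implication (ii)$\Rightarrow$(i) holds because the fundamental group
of a hypersurface complement surjects onto $\pi_1(X)$.

Let $L\simeq X$ be a finite complex. The quotient $L/L^{(1)}$ by the
$1$-skeleton is simply connected. Let $K_0$ be its rationalization,
and let $f_0\colon X\to K_0$ be the natural map. By Theorem
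\ref{fact} we have $f_0\simeq\varphi\circ F$ for a continuous map
$F\colon X\to W$. Since $W$ is connected, we may assume that
$F(x_0)\in W_t$ for some point $x_0$. Since $W$ is Oka, we may
further assume that $F$ is holomorphic. Then
\[
H=\{t\circ F=0\}
\]
is a hypersurface, and $F$ maps $X\setminus H$ into $W_t$. Hence
$f_0$ is null-homotopic on $X\setminus H$.

Now let $f\colon X\to K$ satisfy (i). Then $f$ lifts to the
universal cover of $K$. This cover is simply connected and rational,
so up to homotopy the lift factors through $L/L^{(1)}$, and then
through $f_0$. This gives (iii).\qed

\begin{exas}\label{sharp}
1. Let $H$ be a hypersurface in $X$, and let $p$ be a prime. The
kernel of the restriction
$H^2(X;\Z/p)\to H^2(X\setminus H;\Z/p)$ consists of the locally
finite combinations of the classes of the components of $H$. Such
combinations lift to $H^2(X;\Z)$. The Stein manifold
$X=\mathrm{SL}_3(\C)/\mathrm{SO}_3(\C)$ is simply connected, with
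$H^2(X;\Z)=0$ and $H^2(X;\Z/2)=\Z/2$. So the essential map
$X\to K(\Z/2,2)$ is not generically trivial.

2. Let $X=(\C^*)^2$, and let $f\colon X\to K(\Q,2)$ be a nonzero
class. The complement of any algebraic curve in $X$ contains a torus
$\{|z|=r_1,\ |w|=r_2\}$, on which $f$ is essential. Thus the curve
$H$ of Theorem \ref{main} is never algebraic here.
\end{exas}

The first example leaves room for an integral statement.

\begin{prob}
Let $X$ be a Stein manifold of finite homotopy type. Is every map
from $X$ to a $2$-connected CW complex generically trivial?
\end{prob}

\section{Stein Oka manifolds of prescribed rational type}\label{appl}

The dimension of $W$ in Theorem \ref{fact} depends only on that of
$L$. This allows us to pass to a limit.

\begin{prop}\label{limit}
Let $K$ be the union of an increasing sequence of finite
subcomplexes $K_j$. Suppose that each inclusion $K_j\subset K_{j+1}$
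is homotopic to a composition
\[
K_j\stackrel{a_j}{\lto}W_j\stackrel{\varphi_j}{\lto}K_{j+1},
\]
where the $W_j$ are Stein Oka manifolds of the same dimension $\nu$
with stably trivial tangent bundles. Then $K$ is homotopy equivalent
to a Stein Oka manifold of dimension $3\nu+1$.
\end{prop}

\begin{proof}
Put $Y_j=W_j\times\C^{2\nu+1}$. Combine a holomorphic map homotopic
to $a_{j+1}\circ\varphi_j$ with a proper embedding of $W_j$ in
$\C^{2\nu+1}$. This gives a proper holomorphic embedding
$e_j\colon W_j\to Y_{j+1}$. Its normal bundle is stably trivial of
rank $2\nu+1$, hence trivial. By the tubular neighborhood theorem
\cite[\S3.3]{Fo}, $e_j$ extends to an open holomorphic embedding
$\tau_j$ of a neighborhood of $W_j\times\{0\}\subset Y_j$ into
$Y_{j+1}$.

We construct inductively Stein Runge open sets $X_j\Subset Y_j$
containing $a_j(K_j)\times\{0\}$, open sets $X_j'$ with
$X_j\Subset X_j'\Subset Y_j$, and open holomorphic embeddings
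$\alpha_j\colon X_j'\to X_{j+1}$. Suppose that $X_j$ is given, and
choose any $X_j'$.

Let $A\subset W_j$ be a holomorphically convex compact set
containing the projection of $X'_j$. Then $e_j(A)$ is
holomorphically convex in $Y_{j+1}$. So it has a Stein Runge
neighborhood $\Theta$ contained in the image of $\tau_j$. For small
$\epsilon>0$ the map $\alpha_j(x,v)=\tau_j(x,\epsilon v)$ sends the
closure of $X'_j$ into $\Theta$. Its inverse extends to a
holomorphic map $\Theta\to Y_j$. Hence $\alpha_j(X_j)$ is Runge in
$\Theta$, and therefore in $Y_{j+1}$.

Fix a continuous function $\chi_j\colon Y_j\to[0,1]$ with compact
support in $X_j'$ which equals $1$ on $X_j$. Fix also an embedding
$\sigma_j$ of $Y_j$ in a Euclidean space, and put
$\Phi_j=(\chi_j,\chi_j\sigma_j)$. We treat the $\alpha_i$ as
inclusions and extend $\Phi_1,\ldots,\Phi_j$ by zero to $Y_{j+1}$.

Enumerate once and for all the pairs $(Q,U)$, where $Q$ is a convex
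polytope with rational vertices in some $\C^l$ and $U$ is its open
$1/i$-neighborhood for some integer $i\ge1$. Let $B_r$ denote the
open ball of radius $r$. At step $j$ we consider the first $j$ of
these pairs, together with the pairs $(\overline B_j,B_{j+1})$ in
$\C^l$ for $l\le j$. For each of these finitely many pairs $(Q,U)$,
the restrictions to $Q$ of the holomorphic maps $U\to X_j$ form a
precompact family, by Montel's theorem. Since $Y_{j+1}$ is Oka,
finitely many entire maps to $Y_{j+1}$ approximate all members of
this family to any given accuracy.

Let $X_{j+1}$ be a sublevel set of a strictly plurisubharmonic
exhaustion of $Y_{j+1}$. If it is large enough, then it contains
$\alpha_j(X'_j)$ and $a_{j+1}(K_{j+1})\times\{0\}$, and the
following hold.
\begin{enumerate}[(1)]
\item The map $\alpha_j\colon X_j\to X_{j+1}$ is homotopic to the
composition $X_j\to W_j\to K_{j+1}\to X_{j+1}$.
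\item For each pair $(Q,U)$ considered at step $j$ and each
holomorphic map $f\colon U\to X_j$ there is a holomorphic map $f'$
from a neighborhood of $Q\cup\overline B_{j+2}$ to $X_{j+1}$ such
that
\[
|\Phi_i\circ f'-\Phi_i\circ f|<2^{-j}\quad\mbox{on } Q,\qquad
i=1,\ldots,j .
\]
\end{enumerate}

Let $X$ be the increasing union of the $X_j$. Each $X_j$ is Stein
and Runge in $X_{j+1}$, so $X$ is Stein. By (1), the sequences
$(X_j)$ and $(K_j)$ are interleaved up to homotopy. Their mapping
telescopes are therefore equivalent, that is, $X\simeq K$.

To see that $X$ is Oka, let $f$ be a holomorphic map to $X$ defined
near a compact convex set in $\C^l$. After restricting $f$, we may
assume that this set lies in $Q$ and that $f\colon U\to X_i$, for
one of the enumerated pairs $(Q,U)$ and some $i$. Take $j\ge i$ so
large that $j\ge\max(l,2)$, that $Q\subset B_j$, and that $(Q,U)$ is
considered at step $j$. By (2) we get a map
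$f_{j+1}\colon B_{j+2}\to X_{j+1}$. Applying (2) repeatedly to the
pairs of balls, we get maps $f_k\colon B_{k+1}\to X_k$ for all
$k>j$.

For $k'\ge k$ the set $f_{k'}(\overline B_k)$ lies in the compact
set $\{\chi_k\ge1/2\}$. On this set $\Phi_k$ is a homeomorphism onto
its image, and the sequence $(\Phi_k\circ f_{k'})_{k'}$ is uniformly
Cauchy on $\overline B_k$. So the $f_k$ converge to an entire map
$F\colon\C^l\to X$. On $Q$ we have
$|\Phi_i\circ F-\Phi_i\circ f|\le2^{1-j}$. Since $j$ can be taken
arbitrarily large, $X$ is Oka.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Every manifold is homotopy equivalent to a countable finite
dimensional complex. Conversely, let $K$ be a simply connected
rational countable complex of dimension $d$. Exhaust it by connected
finite subcomplexes $K_j$. By Theorem \ref{fact}, the inclusion of
$K_j$ factors up to homotopy through a Stein Oka manifold $W_j$ with
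stably trivial tangent bundle, whose dimension depends only on $d$.
The image of $W_j$ and the homotopy lie in a finite subcomplex of
$K$. After passing to a subsequence, Proposition \ref{limit}
applies.
\end{proof}

\begin{cor}\label{emb}
Every simply connected Stein manifold $S$ admits a proper
holomorphic embedding into a simply connected Stein Oka manifold
which induces isomorphisms of the rational homotopy and homology
groups.
\end{cor}

\begin{proof}
The manifold $S$ has the homotopy type of a countable finite
dimensional complex. So does its rationalization, by the cellular
construction in \cite[\S9]{FHT}. By Theorem \ref{real} there is a
rationalization map $S\to X$ with $X$ Stein and Oka, and we may take
it to be holomorphic. Together with a proper embedding $S\to\C^l$ it
gives the required embedding $S\to X\times\C^l$.
\end{proof}

\begin{thebibliography}{ADGWX}

\bibitem[ADGWX]{ADGWX} S.~An, Y.-H.~Du, B.~Guo, P.-C.~Wang,
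S.-Y.~Xie, \emph{A local approximation characterization of Oka
manifolds}, arXiv:2610.10475.

\bibitem[Be]{Be} O.~Benoist, \emph{\'Etale cohomology of Stein
algebras}, arXiv:2604.05625.

\bibitem[FHT]{FHT} Y.~F\'elix, S.~Halperin, J.-C.~Thomas,
\emph{Rational homotopy theory}, Graduate Texts in Math.\ 205,
Springer, 2001.

\bibitem[FR]{FR} O.~Forster, K.~J.~Ramspott, \emph{Analytische
Modulgarben und Endromisb\"undel}, Invent.\ Math.\ 2 (1966),
145--170.

\bibitem[Fo]{Fo} F.~Forstneri\v c, \emph{Stein manifolds and
holomorphic mappings}, 2nd ed., Springer, 2017.

\bibitem[Gra]{Gra} H.~Grauert, \emph{On Levi's problem and the
imbedding of real-analytic manifolds}, Ann.\ of Math.\ 68 (1958),
460--472.

\bibitem[Gro]{Gro} M.~Gromov, \emph{Oka's principle for holomorphic
sections of elliptic bundles}, J.\ Amer.\ Math.\ Soc.\ 2 (1989),
851--897.

\bibitem[GKW]{GKW} B.~Guo, Y.~Kusakabe, P.-C.~Wang, \emph{Oka
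realizations, fundamental groups, and holomorphic cofibrations},
arXiv:2610.17044.

\bibitem[Hi]{Hi} M.~W.~Hirsch, \emph{Immersions of manifolds},
Trans.\ Amer.\ Math.\ Soc.\ 93 (1959), 242--276.

\bibitem[KK]{KK} S.~Kaliman, F.~Kutzschebauch, \emph{Density
property for hypersurfaces $UV=P(\bar X)$}, Math.\ Z.\ 258 (2008),
115--131.

\bibitem[KZ]{KZ} S.~Kaliman, M.~Zaidenberg, \emph{Affine
modifications and affine hypersurfaces with a very transitive
automorphism group}, Transform.\ Groups 4 (1999), 53--95.

\bibitem[KS]{KS} U.~Koschorke, B.~Sanderson,
\emph{Self-intersections and higher Hopf invariants}, Topology 17
(1978), 283--290.

\bibitem[Ma]{Ma} B.~Mazur, \emph{Stable equivalence of
differentiable manifolds}, Bull.\ Amer.\ Math.\ Soc.\ 67 (1961),
377--384.

\bibitem[Qu]{Qu} D.~Quillen, \emph{Elementary proofs of some results
of cobordism theory using Steenrod operations}, Adv.\ Math.\ 7
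(1971), 29--56.

\bibitem[Ri]{Ri} T.~Ritter, \emph{Acyclic embeddings of open Riemann
surfaces into new examples of elliptic manifolds}, Proc.\ Amer.\
Math.\ Soc.\ 141 (2013), 597--603.

\end{thebibliography}

\end{document}
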